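\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfL}{\mathsf L}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\prob}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\sA}{\mathscr A}
\newcommand{\EE}{\mathscr E}
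\newcommand{\VV}{\mathscr V}
\newcommand{\Cyl}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\newcommand{\claim}[1]{\smallskip\noindent\emph{Claim #1}.}
\newcommand{\pclaim}[1]{\par\noindent\emph{Proof of claim #1}.}

\title[Wasserstein Sobolev spaces over general metric spaces]{Wasserstein Sobolev spaces over general metric spaces: sharp conditions for density, Hilbertianity, uniform convexity and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete and separable metric space. For all $p\in[1,\infty]$ and $q\in[1,\infty)$ we characterize the algebras of Lipschitz functions on $X$ whose cylinder functions are dense in $q$-energy on the Wasserstein space $\prob_p(X)$ for every reference measure. For $p,q\in(1,\infty)$ we then characterize the spaces $X$ for which all the spaces $H^{1,q}(\prob_p(X),\mm)$ are uniformly convex, or reflexive, and we prove that $\prob_2(X)$ is universally infinitesimally Hilbertian exactly when $X$ is. Reflexivity is governed by the cotangent modules of $X$. We show by an example that a reflexive Sobolev space can have a non-reflexive cotangent module.
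\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wasserstein space $(\prob_p(X),W_p)$ over a complete and separable metric space $(X,\sfd)$ has no canonical volume. It is therefore natural to study its Sobolev spaces for arbitrary reference measures, and to ask what they inherit from $X$. This was first done by Fornasier, Savar\'e and Sodini \cite{FSS} for $p=2$ and smooth $X$, and then by Sodini \cite{Sod} for $p\in(1,\infty)$. Their results give sufficient conditions; here we look for conditions which are also necessary.

Let us fix the terminology. A \emph{measure} is always a finite positive Radon measure. For a metric space $(Y,\rho)$ and a bounded Lipschitz function $f\in\Lip_b(Y)$ we set
\[
\lip f(y):=\lim_{r\downarrow0}\Lip(f;B(y,r)).
\]
If $\mm$ is a measure on $Y$ and $q\in(1,\infty)$, the relaxation of $\int(\lip f)^q\,\dd\mm$ defines the Sobolev space $H^{1,q}(Y,\mm)$ and the minimal relaxed gradient $|\rmD f|=|\rmD f|_{q,\mm}$, see \cite{Che,AGS}. The norm is given by $\|f\|^q=\int(|f|^q+|\rmD f|^q)\,\dd\mm$. For $q\in[1,\infty)$, we say that a unital subalgebra $\sA\subset\Lip_b(Y)$ is \emph{dense in $q$-energy} for $\mm$ if for every $f\in\Lip_b(Y)$ there are $f_n\in\sA$ with
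\begin{equation}\label{eq:dense}
f_n\to f,\qquad(\lip f_n-\lip f)^+\to0\qquad\text{in }L^q(\mm).
\end{equation}
For $q>1$ this is the notion of \cite{FSS,Sod}. For $q=1$ it implies that $\sA$ and $\Lip_b(Y)$ produce, by relaxation, the same $H^{1,1}$ and $BV$ spaces.

Given a unital subalgebra $\EE\subset\Lip_b(X)$, the algebra $\Cyl(\EE)$ of \emph{cylinder functions} consists of the maps
\begin{equation}\label{eq:cyl}
F=\psi(\sfL_{\phi_1},\dots,\sfL_{\phi_N}),\qquad \sfL_\phi(\mu):=\int_X\phi\,\dd\mu,\qquad\psi\in C^1(\R^N),\ \phi_i\in\EE .
\end{equation}
Following Savar\'e \cite{Sav}, $\EE$ is \emph{compatible} if $\sfd(x,y)=\sup\{\phi(x)-\phi(y):\phi\in\EE,\ \Lip\phi\le1\}$ for all $x,y\in X$.

Sodini \cite{Sod} proved that, for $p,q\in(1,\infty)$ and compatible $\EE$, the algebra $\Cyl(\EE)$ is dense in $q$-energy for every measure on $\prob_p(X)$. He deduced that, over a separable Banach space $\mathbb B$, the space $H^{1,q}(\prob_p(\mathbb B),\mm)$ is reflexive if $\mathbb B$ is, and uniformly convex if $\mathbb B^*$ is. The density theory was later extended to $BV$ functions in \cite{PS} and to the Hellinger--Kantorovich distance in \cite{DS}; see \cite{FS} for a recent account. Recall that $X$ is \emph{universally infinitesimally Hilbertian} if $H^{1,2}(X,m)$ is a Hilbert space for every measure $m$. This property is known for $\prob_2(X)$ when $X$ is a Hilbert space or a Riemannian manifold \cite{FSS}, or a compact Alexandrov space of nonnegative curvature \cite{NPS}. N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite[Section 1]{NPS} expect it for every compact Alexandrov space $X$.

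\medskip
Our first result identifies the admissible algebras, endpoint exponents included. As usual, $\prob_\infty(X)$ consists of the probability measures with bounded support.

\begin{theorem}\label{thm:A}
Let $\EE\subset\Lip_b(X)$ be a unital subalgebra and let $q\in[1,\infty)$. For $p\in(1,\infty]$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Cyl(\EE)$ is dense in $q$-energy for every measure on $\prob_p(X)$;
\item $\EE$ is dense in $q$-energy for every measure on $X$;
\item for every $V:X\to[1,\infty]$ with compact sublevels $\{V\le t\}$, $t<\infty$, and all $x,y\in X$,
\[
\sfd(x,y)\le\sup\{\phi(x)-\phi(y):\phi\in\EE,\ \lip\phi\le V\}.
\]
\end{enumerate}
For $p=1$, condition {\rm(a)} holds if and only if $\EE$ is compatible.
\end{theorem}

Condition (c) involves neither measures nor exponents, and it is strictly weaker than compatibility (Remark \ref{rem:cantor}).

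The second result removes the linear structure of the base from Sodini's theorem on reflexivity and uniform convexity, and turns it into an equivalence. We denote by $L^q(T^*X,m)$ the cotangent module of Gigli \cite{Gig}, by $p'$ the conjugate exponent of $p$, and by $\overline\mm:=\int\mu\,\dd\mm(\mu)$ the \emph{barycenter} of a measure $\mm$ on $\prob_p(X)$.

\begin{theorem}\label{thm:B}
Let $p,q\in(1,\infty)$. Let $\mm$ range over the measures on the Wasserstein space, and $m$ over those on $X$.
\begin{enumerate}[\rm(1)]
\item $H^{1,2}(\prob_2(X),\mm)$ is a Hilbert space for every $\mm$ if and only if $H^{1,2}(X,m)$ is a Hilbert space for every $m$.
\item $H^{1,q}(\prob_p(X),\mm)$ is uniformly convex for every $\mm$ if and only if $H^{1,q}(X,m)$ is uniformly convex for every $m$.
\item $H^{1,q}(\prob_p(X),\mm)$ is reflexive for every $\mm$ if and only if $L^q(T^*X,m)$ is reflexive for every $m$.
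\end{enumerate}
If $q=p'$, these equivalences also hold for a single fixed $m$, with $\mm$ ranging over the measures such that $\overline\mm\le Cm$ for some constant $C$.
\end{theorem}

\begin{corollary}\label{cor:examples}
The space $\prob_2(X)$ is universally infinitesimally Hilbertian if $X$ is an Alexandrov space, an $\mathrm{RCD}(K,N)$ space with $N<\infty$, or a locally $\mathrm{CAT}(\kappa)$ space. If $X$ has finite Hausdorff dimension, then $H^{1,q}(\prob_p(X),\mm)$ is reflexive for all $p,q\in(1,\infty)$ and all $\mm$.
\end{corollary}

In particular the expectation of \cite{NPS} is confirmed. The restriction $1<p<\infty$ in Theorem \ref{thm:B} cannot be dropped, and Sodini's hypotheses on $\mathbb B$ are necessary (Remark \ref{rem:cube}).

If the cotangent module is reflexive, so is the Sobolev space (\cite[Proposition 2.2.10]{Gig}, \cite[Proposition 6.14]{AILP}). One might then hope to state (3) in the same form as (1) and (2). For a fixed $m$ this is false.

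\begin{theorem}\label{thm:C}
There is a compact metric group $X$, with Haar measure $m$, such that for every $q\in(1,\infty)$ the space $H^{1,q}(X,m)$ is reflexive and $L^q(T^*X,m)$ is not. Consequently $H^{1,q}(\prob_{q'}(X),\mm)$ is not reflexive for some $\mm$ with $\overline\mm\le Cm$.
\end{theorem}

We are not aware of an earlier example separating the two reflexivity properties. Two questions are left open. We do not know whether reflexivity of $H^{1,q}(X,m)$ for \emph{all} $m$ forces that of all the cotangent modules. Moreover, for fixed $m$ and $q\neq p'$ our sufficient conditions use the exponent $\max(p',q)$ on $X$, and we do not claim that they are then necessary.

\medskip
\noindent\textbf{\emph{Plan of the paper.}}
\textbf{Section \ref{sec:sob}} contains an elementary variant of the density criterion of \cite{FSS} and the equivalence of (b) and (c). In \textbf{Section \ref{sec:wass}} we prove Theorem \ref{thm:A}; an entropic regularization replaces the finite-dimensional analysis of Kantorovich potentials in \cite{Sod}. \textbf{Section \ref{sec:geom}} gives the sufficiency part of Theorem \ref{thm:B}. In \textbf{Section \ref{sec:nec}} we prove necessity, by realizing suitable sequences of $1$-forms on $X$ through cylinder functions, and we construct the space of Theorem \ref{thm:C}.

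\section{Metric Sobolev spaces and a density criterion}\label{sec:sob}

In this section $(Y,\rho)$ is a complete metric space, $\mm$ is a measure on $Y$, $q\in[1,\infty)$, and $\sA\subset\Lip_b(Y)$ is a unital subalgebra. We will need to relax quantities larger than $\lip f$.

\begin{definition}
A \emph{gauge} on $\sA$ assigns to each $f\in\sA$ a bounded Borel function $\sfg f\ge0$ in such a way that $\sfg(P(f_1,\dots,f_k))\le\sum_i|\partial_iP(f_1,\dots,f_k)|\,\sfg f_i$ for every polynomial $P$. We denote by $\RR_q(\sA,\sfg,\mm)$ the closure in $L^q(\mm)\times L^q(\mm)$ of the cone
\[
\{(f,G):f\in\sA,\ G\in L^q(\mm),\ G\ge\sfg f\},
\]
and we put $\RR_q(\mm):=\RR_q(\Lip_b(Y),\lip,\mm)$.
\end{definition}

Thus \eqref{eq:dense} means that $\RR_q(\sA,\lip,\mm)=\RR_q(\mm)$. For $q>1$, the strong approximation property \cite[Theorem 2.5]{Sod} shows that $(f,G)\in\RR_q(\mm)$ exactly when $f\in H^{1,q}(Y,\mm)$ and $G\ge|\rmD f|$. This is why \eqref{eq:dense} agrees with the usual notion.

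Write $\RR=\RR_q(\sA,\sfg,\mm)$. We use repeatedly the following consequence of dominated convergence: if $(f_n,G_n)\in\RR$ are uniformly bounded, $f_n\to f$ and $\limsup_nG_n\le G\in L^q(\mm)$ a.e., then $(f,G)\in\RR$. Indeed $G_n\vee G\to G$.

\begin{lemma}\label{lem:calc}
Let $(f_i,G_i)\in\RR$, $i=1,\dots,k$, with $f=(f_1,\dots,f_k)$ bounded.
\begin{enumerate}[\rm(1)]
\item If $\Theta\in C^1(\R^k)$, then $(\Theta(f),\sum_i|\partial_i\Theta(f)|G_i)\in\RR$.
\item If $f_+=\max_if_i$, then $(f_+,\max\{G_i:f_i=f_+\})\in\RR$. The same holds for the minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\nabla\Theta$ is bounded. If $f_i\in\sA$ and $G_i\ge\sfg f_i$, approximate $\Theta$ by polynomials in $C^1$ on a cube containing the range of $f$. The general case follows by passing to the limit in $L^q$. For (2), apply (1) to $\Theta(t)=\eps\log\sum_ie^{t_i/\eps}$ and let $\eps\downarrow0$.
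\end{proof}

For $\sfg=\lip$ and $q>1$ the next criterion is due to \cite{FSS}. A version for $BV$ functions is in \cite{PS}.

\begin{proposition}\label{prop:crit}
If $(\rho(\cdot,y)\wedge n,1)\in\RR$ for all $y\in Y$ and $n\in\N$, then $\RR_q(\mm)\subset\RR$.
\end{proposition}

\begin{proof}
Let $f\in\Lip_b(Y)$, $L=\Lip f$, and let $(y_j)$ be dense in the support $S$ of $\mm$. For large $n$ we have $f=\inf_j\,[f(y_j)+L(\rho(\cdot,y_j)\wedge n)]$ on $S$. Hence $(f,\Lip f)\in\RR$ for every $f\in\Lip_b(Y)$, by Lemma \ref{lem:calc}.

Now let $(f,G)\in\RR$ with $G$ bounded, and let $U$ be open. Let $f_U$ be a bounded extension of $f|_U$ with Lipschitz constant $L_U=\Lip(f;U)$. Put $h=\dist(\cdot,Y\setminus U)\wedge1$, and take $\theta\in C^1(\R;[0,1])$ with $\theta(0)=\theta'(0)=0$. Then $f=\theta(h)f_U+(1-\theta(h))f$ and $\theta'(h)(f_U-f)=0$. Lemma \ref{lem:calc}(1) gives
\[
\big(f,\ \theta(h)L_U+(1-\theta(h))G\big)\in\RR .
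\]
Letting $\theta\to\one_{(0,\infty)}$, we see that $G$ can be replaced by $L_U$ on $U$. Start from $G=L$ and do this successively with $U=B(y_j,\eps)$, $j=1,\dots,N$. The resulting $G$ is bounded by $L$, and $G(y)\le\Lip(f;B(y,2\eps))$ on the union of these balls. Letting $N\to\infty$ and then $\eps\downarrow0$ yields $(f,\lip f)\in\RR$.
\end{proof}

\begin{proposition}\label{prop:bc}
For every $q\in[1,\infty)$, conditions {\rm(b)} and {\rm(c)} of Theorem \ref{thm:A} are equivalent. In particular {\rm(b)} does not depend on $q$, and it holds for compatible algebras.
\end{proposition}

\begin{proof}
Assume (b), and fix $V,x,y$ and $\eps>0$. The set $\mathcal K$ of measures with $\int V\dd m\le1$ is convex and narrowly compact, and $\mathcal C=\{\phi\in\EE:\phi(x)-\phi(y)\ge\sfd(x,y)-\eps\}$ is convex. The function $\Lambda(\phi,m)=\int\lip\phi\,\dd m$ is convex in $\phi$, and affine and upper semicontinuous in $m$. Applying (b) to $\sfd(\cdot,y)\wedge\sfd(x,y)$ and the measure $m+\delta_x+\delta_y$ gives $\inf_{\mathcal C}\Lambda(\cdot,m)\le m(X)\le1$ for $m\in\mathcal K$. By Fan's minimax theorem \cite{Fan}, some $\phi\in\mathcal C$ has $\Lambda(\phi,\cdot)\le1+\eps$ on $\mathcal K$. Testing with $\delta_z/V(z)$ gives $\lip\phi\le(1+\eps)V$, and (c) follows.

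Assume (c). Fix $m$, a bounded $1$-Lipschitz function $f$, and $V\in L^q(m)$ with compact sublevels. Given $x,y$ and $\eps$, scaling and adding a constant produces $\phi_{x,y}\in\EE$ with $\lip\phi_{x,y}\le V$ and $|\phi_{x,y}-f|<\eps$ at $x$ and at $y$. We now use the lattice argument from the Stone--Weierstrass theorem. Given a compact set $K$, a finite minimum in $y$ followed by a finite maximum in $x$ gives $g$ with $|g-f|<\eps$ on $K$. By Lemma \ref{lem:calc}, $(g,V)\in\RR_q(\EE,\lip,m)$, and we may truncate $g$ at $\pm\|f\|_\infty$. By tightness, $(f,V)\in\RR_q(\EE,\lip,m)$.

Finally take $V=1+\sum_n\one_{X\setminus K_n}$, with $K_n$ compact and increasing. For suitable $K_n$, $V$ is arbitrarily close to $1$ in $L^q(m)$. So $(f,1)\in\RR_q(\EE,\lip,m)$, and Proposition \ref{prop:crit} gives (b).
\end{proof}

\begin{remark}\label{rem:cantor}
Let $X\subset[0,1]$ be a Cantor set of positive length containing $0$ and $1$, and let $\EE$ be the algebra of locally constant functions. It separates points and $\lip\phi=0$ on $\EE$, so (c) holds. It is not compatible, since $\phi(1)-\phi(0)\le(1-\mathscr L^1(X))\Lip\phi$ on $\EE$. Thus $\Cyl(\EE)$ satisfies (a) for every $p>1$, but not for $p=1$.
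\end{remark}

\section{Cylinder functions in the Wasserstein Sobolev space}\label{sec:wass}

This section is devoted to Theorem \ref{thm:A}. We fix $p\in[1,\infty]$, $q\in[1,\infty)$, a measure $\mm$ on $\prob_p(X)$ and a unital subalgebra $\EE\subset\Lip_b(X)$. For general facts on $W_p$ we refer to \cite{Vil}.

\subsection{The first variation of a cylinder function}
For $F$ as in \eqref{eq:cyl} set
\[
F'[\mu]:=\sum_i\partial_i\psi(\sfL_{\phi_1}(\mu),\dots,\sfL_{\phi_N}(\mu))\,\phi_i\in\EE .
\]
Differentiating $F$ along $(1-t)\mu+t\delta_x$ shows that $F$ determines $F'[\mu]$ up to a constant. The formula
\[
\sfg F(\mu):=\|\lip F'[\mu]\|_{L^{p'}(\mu)}\quad(p>1),\qquad \sfg F(\mu):=\Lip F'[\mu]\quad(p=1)
\]
defines a gauge on $\Cyl(\EE)$. From now on $\sfg$ denotes this gauge.

\begin{lemma}\label{lem:lip}
We have $\lip F\le\sfg F$, with equality if $p=1$.
\end{lemma}

\begin{proof}
Fix $\mu$ and put $\phi=F'[\mu]$. Each $\sfL_{\phi_i}$ is Lipschitz and $\psi\in C^1$, so $\lip(F-\sfL_\phi)(\mu)=0$. It is therefore enough to consider $\sfL_\phi$. For $p=1$ the upper bound is clear. Equality follows by comparing $(1-t)\mu+t\delta_x$ with $(1-t)\mu+t\delta_y$, whose distance is $t\,\sfd(x,y)$.

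For $p>1$ let $Q(x,y)=|\phi(x)-\phi(y)|/\sfd(x,y)$ for $x\ne y$, and $Q(x,x)=\lip\phi(x)$. This function is bounded and upper semicontinuous. If $\mu_n,\nu_n\to\mu$, optimal plans $\gamma_n$ between $\mu_n$ and $\nu_n$ converge narrowly to $(\mathrm{id},\mathrm{id})_\sharp\mu$. By H\"older's inequality $|\sfL_\phi(\mu_n)-\sfL_\phi(\nu_n)|\le W_p(\mu_n,\nu_n)\|Q\|_{L^{p'}(\gamma_n)}$, and $\limsup_n\|Q\|_{L^{p'}(\gamma_n)}\le\|\lip\phi\|_{L^{p'}(\mu)}$.
\end{proof}

Let $p>1$ and $\mathsf D(x):=\delta_x$. For Lipschitz $F$ and $f$ we have
\begin{equation}\label{eq:dirac}
\lip(F\circ\mathsf D)\le(\lip F)\circ\mathsf D,\qquad \sfL_f\circ\mathsf D=f,\qquad(\lip\sfL_f)\circ\mathsf D\le\lip f .
\end{equation}
Hence, for $q>1$, $H^{1,q}(\prob_p(X),\mathsf D_\sharp m)$ is isometric to $H^{1,q}(X,m)$. The barycenter of $\mathsf D_\sharp m$ is $m$.

\begin{lemma}\label{lem:lift}
Let $p>1$, $r=\max(p',q)$ and $\overline\mm\le Cm$. If $\phi\in\Lip_b(X)$ and $(\phi,G)\in\RR_r(\EE,\lip,m)$, then $\big(\sfL_\phi,\ \mu\mapsto\|G\|_{L^{p'}(\mu)}\big)\in\RR_q(\Cyl(\EE),\sfg,\mm)$.
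\end{lemma}

\begin{proof}
This is clear if $\phi\in\EE$ and $G\ge\lip\phi$. It passes to the closure because, by H\"older's inequality, the $L^q(\mm)$-norm of $\mu\mapsto\|h\|_{L^{p'}(\mu)}$ is at most a constant times $\|h\|_{L^r(m)}$.
\end{proof}

\subsection{The density result}

\begin{theorem}\label{thm:dens}
If $p>1$, assume that $\overline\mm\le Cm$ and that $\EE$ is dense in $r$-energy for $m$, where $r=\max(p',q)$. If $p=1$, assume that $\EE$ is compatible. Then
\[
\RR_q(\Cyl(\EE),\sfg,\mm)=\RR_q(\mm).
\]
In particular $\Cyl(\EE)$ is dense in $q$-energy for $\mm$.
\end{theorem}

\begin{proof}
Let $\RR$ denote the left-hand side. By Lemma \ref{lem:lip} and Proposition \ref{prop:crit}, it suffices to prove that
\begin{equation}\label{eq:goal}
(W_p(\cdot,\nu)\wedge n,1)\in\RR\qquad\text{for all }\nu\in\prob_p(X),\ n\in\N .
\end{equation}

Suppose first that $p>1$. Fix a finite $s\in(1,p]$, $R>0$, and a finitely supported $\nu=\sum_{j=1}^ka_j\delta_{y_j}$ with $a_j>0$. Let $W_{s,R}$ be the $s$-Wasserstein distance for $\sfd\wedge R$, and set $T=W_{s,R}^s(\cdot,\nu)$ and $c_j=(\sfd(\cdot,y_j)\wedge R)^s$. We use the semi-discrete dual of entropic optimal transport, see \cite{GCPB}. For $\eps>0$ and $w\in\R^k$ let
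\[
\phi_w:=\sum_ja_jw_j-\eps\log\sum_ja_je^{(w_j-c_j)/\eps},\qquad
\pi_j^w:=\frac{a_je^{(w_j-c_j)/\eps}}{\sum_la_le^{(w_l-c_l)/\eps}},\qquad T_\eps:=\sup_w\sfL_{\phi_w}.
\]
Since $\lip c_j\le s\,c_j^{1/s'}$, we have $\lip\phi_w\le G_w:=s\sum_j\pi_j^wc_j^{1/s'}$. The function $\phi_w$ does not change if a constant is added to all the $w_j$. On the hyperplane $\sum_ja_jw_j=0$ it tends to $-\infty$ uniformly as $|w|\to\infty$, while $\phi_0\ge0$. So the supremum is attained in a compact set $K\subset\R^k$ independent of $\mu$.

\claim{1} $T\le T_\eps\le T+\eps\sum_ja_j\log(1/a_j)$, and $\|G_w\|_{L^{s'}(\mu)}\le s\,T_\eps(\mu)^{1/s'}$ whenever $w$ is a maximizer at $\mu$.
\pclaim{1} For each $j$ we have $\phi_w\le c_j-w_j-\eps\log a_j+\sum_la_lw_l$. Integrating against an optimal plan gives the upper bound for $T_\eps$. Since $\partial_{w_j}\phi_w=a_j-\pi_j^w$, a maximizer satisfies $\int\pi_j^w\dd\mu=a_j$. Thus $\sum_j(\pi_j^w\mu)\otimes\delta_{y_j}$ is a plan between $\mu$ and $\nu$. Moreover
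\[
\phi_w=\sum_j\pi_j^wc_j+\eps\sum_j\pi_j^w\log\frac{\pi_j^w}{a_j}+\sum_j(a_j-\pi_j^w)w_j,
\]
and the middle sum is nonnegative. Therefore $T_\eps(\mu)\ge\int\sum_j\pi_j^wc_j\,\dd\mu\ge T(\mu)$. Finally $G_w^{s'}\le s^{s'}\sum_j\pi_j^wc_j$ by Jensen's inequality.

\claim{2} $(W_{s,R}(\cdot,\nu),1)\in\RR$.
\pclaim{2} As $p'\le s'$, Lemma \ref{lem:lift} gives $(\sfL_{\phi_w},\|G_w\|_{L^{s'}(\mu)})\in\RR$. Let $K_n\subset K$ be increasing finite sets with dense union. By Lemma \ref{lem:calc}(2), $(\max_{w\in K_n}\sfL_{\phi_w},H_n)\in\RR$, where $H_n(\mu)$ is the largest value of $\|G_w\|_{L^{s'}(\mu)}$ among the maximizers in $K_n$. For fixed $\mu$, these maximizers accumulate only at maximizers in $K$. Claim 1 then gives $\limsup_nH_n\le sT_\eps^{1/s'}$, so $(T_\eps,sT_\eps^{1/s'})\in\RR$. Letting $\eps\downarrow0$, we get $(T,sT^{1/s'})\in\RR$. Now compose with $t\mapsto(t+\delta)^{1/s}$ and let $\delta\downarrow0$.

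\smallskip
Finitely supported measures are $W_{s,R}$-dense, so claim 2 holds for every $\nu$. We have $W_{s,R}\uparrow W_s$ as $R\to\infty$, and $W_s\uparrow W_\infty$ as $s\to\infty$ \cite{GS}. Truncating at $n$ and passing to these limits proves \eqref{eq:goal}.

Let now $p=1$, and let $\EE_1$ be the set of $1$-Lipschitz elements of $\EE$. The function $\max(t_1,t_2)$ is, on any square, a uniform limit of polynomials $P$ with $|\partial_1P|+|\partial_2P|\le1$. Hence the pointwise closure of $\EE_1$ is a lattice. By compatibility it contains every function $c+\sfd(\cdot,y)$, and therefore every $1$-Lipschitz function. On $1$-Lipschitz functions, pointwise convergence is metrizable and implies convergence of the integrals against $\mu\in\prob_1(X)$. Kantorovich--Rubinstein duality thus gives $W_1(\cdot,\nu)=\sup_{\phi\in\EE_1}(\sfL_\phi-\sfL_\phi(\nu))$. By separability a countable supremum suffices. Since $\sfg\sfL_\phi\le1$, Lemma \ref{lem:calc} yields \eqref{eq:goal}.
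\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $p>1$. Conditions (b) and (c) are equivalent by Proposition \ref{prop:bc}. If they hold, $\EE$ is dense in $r$-energy for $\overline\mm$, and (a) follows from Theorem \ref{thm:dens}. Conversely, apply (a) to $\mathsf D_\sharp m$ and $\sfL_f$. By \eqref{eq:dirac}, $f$ is approximated as in \eqref{eq:dense} by functions $\psi(\phi_1,\dots,\phi_N)$ with $\phi_i\in\EE$. Replacing $\psi$ by $C^1$-close polynomials gives (b).

Let $p=1$. Compatibility is sufficient by Theorem \ref{thm:dens}. For the converse fix $x\ne y$, and let $\kappa=\sup_{\phi\in\EE_1}(\phi(y)-\phi(x))\le\sfd(x,y)$. Let $\mm$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto\mu_t=(1-t)\delta_x+t\delta_y$. For $F\in\Cyl(\EE)$, Lemma \ref{lem:lip} gives
\[
\Big|\frac{\dd}{\dd t}F(\mu_t)\Big|=\big|F'[\mu_t](y)-F'[\mu_t](x)\big|\le\kappa\lip F(\mu_t).
\]
Apply (a) to $\sfL_f$ with $f=\sfd(x,\cdot)\wedge\sfd(x,y)$. This function is $1$-Lipschitz and $\sfL_f(\mu_t)=t\,\sfd(x,y)$. Lower semicontinuity of the total variation gives $\sfd(x,y)\le\kappa$.
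\end{proof}

\section{Hilbertianity, uniform convexity and reflexivity}\label{sec:geom}

Here we pass from $X$ to $\prob_p(X)$. In the rest of the paper $p,q,s\in(1,\infty)$.

\subsection{Cotangent modules and direct integrals}
We recall some facts from \cite{Gig}; see \cite{AILP} for general exponents. The cotangent module $M=L^s(T^*X,m)$ is a Banach space and an $L^\infty(m)$-module, with norm $\|\omega\|=\||\omega|\|_{L^s(m)}$ for a pointwise norm $|\cdot|$. It is generated by the range of a linear map $\dd:H^{1,s}(X,m)\to M$ with $|\dd f|=|\rmD f|$. This map obeys the Leibniz and chain rules, and $\dd f=0$ a.e.\ on each level set of $f$. The dual of $M$ consists of the continuous $L^\infty(m)$-linear maps $b:M\to L^1(m)$, acting by $\omega\mapsto\int b(\omega)\,\dd m$. They satisfy $|b(\omega)|\le|b||\omega|$, with $\|b\|=\||b|\|_{L^{s'}(m)}$. We call $M_0$ the closed submodule generated by the differentials of bounded Lipschitz functions.

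Let $\VV$ be a vector space with a fixed countable basis, whose rational span is $\VV_\Q$. A \emph{field} over a complete and separable metric space is a family of seminorms $|\cdot|_x$ on $\VV$ such that $x\mapsto|v|_x$ is bounded and Borel for each $v$. Let $E_x$ be the Banach space obtained from $(\VV,|\cdot|_x)$ by quotient and completion. The direct integral $L^s(m;E)$ is obtained in the same way from the simple $\VV$-valued maps, with the seminorm $(\int|v(x)|_x^s\,\dd m)^{1/s}$.

If $\VV\subset\Lip_b(X)$, there is a field such that
\begin{equation}\label{eq:field}
|\phi|_x=|\dd\phi|(x)\ \text{ for $m$-a.e.\ }x,\qquad|\phi|_x\le\lip\phi(x)\ \text{ for all }x\qquad(\phi\in\VV).
\end{equation}
To get it, choose Borel representatives for $\phi\in\VV_\Q$, set them to zero on a null set, and extend by continuity. For this field, $L^s(m;E)$ is the closed submodule of $M_0$ generated by $\dd\VV$.

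\begin{lemma}\label{lem:james}
The set $A$ of points where $E_x$ is not reflexive is analytic. If $m(A)=0$, then $L^s(m;E)$ is reflexive. If $m(A)>0$, it is not: there are $\theta>0$ and $\omega_k\in L^s(m;E)$ with
\begin{equation}\label{eq:james}
|\omega_k|\le1,\qquad\dist\big(\co\{\omega_1,\dots,\omega_k\},\co\{\omega_{k+1},\omega_{k+2},\dots\}\big)\ge\theta\qquad(k\in\N).
\end{equation}
\end{lemma}

\begin{proof}
That a direct integral of reflexive spaces is reflexive is \cite[Theorem 6.19]{HLR}; see also \cite{LPV}. Both references contain the converse as well, but we need the pointwise bound. By James' theorem \cite{Jam} and a small perturbation, $x\in A$ exactly when some sequence in $\VV_\Q$ satisfies \eqref{eq:james} in $E_x$ with $\theta=1/2$. This is a Borel condition on the point and the sequence. So $A$ is analytic, and the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} selects such a sequence measurably on $A$. Extend it by zero and take $\theta=\frac12m(A)^{1/s}$. By Mazur's lemma, a sequence satisfying \eqref{eq:james} has no weakly convergent subsequence.
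\end{proof}

For $t\in(1,\infty)$, a family of seminorms has a common modulus of convexity if and only if there are constants $C_\eps$, common to the family, such that
\begin{equation}\label{eq:U}
|v|^t\le\eps|u|^t+C_\eps\big(|u+v|^t+|u-v|^t-2|u|^t\big)\qquad\text{for all }u,v\text{ and }\eps>0 .
\end{equation}
Indeed, \eqref{eq:U} with $|u\pm v|\le1$ gives a modulus. Conversely, if $|v|^t>\eps|u|^t$, normalize so that $\max|u\pm v|=1$. Then $c(\eps)\le|v|\le1$. The bracket is bounded below by the modulus of convexity if both $|u\pm v|$ are close to $1$, and by the strict convexity of $\tau^t$ otherwise. Since \eqref{eq:U} can be integrated, a common modulus for the $E_x$ gives a modulus for $L^t(m;E)$ which does not depend on $m$.

The next lemma localizes differentials by means of zigzag functions. Its Hilbertian part is contained in \cite[Proposition 2.3.17]{Gig}.

\begin{lemma}\label{lem:zig}
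\begin{enumerate}[\rm(1)]
\item If $H^{1,s}(X,m)$ satisfies \eqref{eq:U} with $t=s$, then the same inequality holds a.e.\ for $u=\dd f$, $v=\dd g$, whenever $f,g\in\Lip_b(X)$. For $s=2$ the same is true of the parallelogram identity.
\item Let $\omega\in M_0$ with $|\omega|$ bounded, let $\lambda\ll m$ be a measure, $t\in[1,\infty)$ and $\eps>0$. There are $u\in\Lip_b(X)$ and a Borel $\sigma:X\to\{\pm1\}$ with $|u|\le\eps$ and $\||\sigma\,\dd u-\omega|\|_{L^t(\lambda)}\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_\delta(\tau)=\dist(\tau,2\delta\mathbb Z)$. For $f,\eta\in\Lip_b(X)$ we have $\dd(\eta z_\delta(f))=\sigma\eta\,\dd f+z_\delta(f)\,\dd\eta$, where $\sigma$ takes the values $\pm1$. The last term is $O(\delta)$ uniformly.

(1) Test with $u=\eta z_\delta(f)$ and $v=\eta z_\delta(g)$, $\eta\ge0$. As $\delta\downarrow0$, the quantities $\|u\|^s$, $\|v\|^s$ and $\|u+v\|^s+\|u-v\|^s$ tend to the integrals of $|\dd f|^s$, $|\dd g|^s$ and $|\dd f+\dd g|^s+|\dd f-\dd g|^s$ against $\eta^sm$. The signs are irrelevant in the last expression. Since $\eta$ is arbitrary, the claim follows.

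(2) The form $\omega$ is a limit in measure of uniformly bounded forms $\sum_{i=1}^N\one_{A_i}\dd f_i$, with $A_i$ disjoint and compact and $f_i\in\Lip_b(X)$. So we may assume that $\omega$ is such a form. Choose Lipschitz functions $0\le\eta_i\le1$ with disjoint supports, close to $\one_{A_i}$ in $L^t(\lambda)$. For $u=\sum_i\eta_iz_\delta(f_i)$ and a suitable $\sigma$,
\[
|\sigma\,\dd u-\omega|\le\sum_i|\eta_i-\one_{A_i}|\Lip f_i+\delta\sum_i\Lip\eta_i .
\]
It remains to take $\delta$ small.
\end{proof}

Minimal relaxed gradients may depend on the exponent. A change of density compensates for this.

\begin{lemma}\label{lem:weight}
Let $r\in(1,\infty)$, let $m$ be a measure on $X$ and let $\phi_j\in\Lip_b(X)$, $j\in\N$. There is $w\ge1$ in $L^{r'}(m)$ such that $|\rmD\phi_j|_{r,m}\le|\rmD\phi_j|_{q,wm}$ a.e.\ for all $j$.
\end{lemma}

\begin{proof}
We may assume $\Lip\phi_j\le1$. If $w\le Cw'$, then $|\rmD\phi_j|_{q,wm}\le|\rmD\phi_j|_{q,w'm}$. Any countable family of weights in $L^{r'}(m)$ is dominated in this sense by a single one. Hence $\sum_j2^{-j}\int|\rmD\phi_j|_{q,wm}\,\dd m$ attains its maximum at some $w\geq1$ in $L^{r'}(m)$. The functions $G_j=|\rmD\phi_j|_{q,wm}$ then do not change if $w$ is increased within $L^{r'}(m)$.

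Suppose that $(\phi_j,G_j)\notin\RR_r(m)$. By Hahn--Banach there are $h_1,h_2\in L^{r'}(m)$ with $\int(h_1f+h_2\lip f)\,\dd m\ge0$ for all $f\in\Lip_b(X)$, and $\int(h_1\phi_j+h_2G_j)\,\dd m<0$. Let $w'=w+|h_1|+|h_2|$. There are Lipschitz $f_n$ with $f_n\to\phi_j$ and $\lip f_n\to G_j$ in $L^q(w'm)$, hence in $L^1(w'm)$. This is a contradiction.
\end{proof}

\subsection{From the base to the Wasserstein space}
Let $\VV$ be the unital algebra generated by the functions $\sfd(\cdot,y_j)\wedge n$, where $(y_j)$ is dense in $X$ and $n\in\N$. It is compatible and has a countable basis.

\begin{theorem}\label{thm:suff}
Let $\overline\mm\le Cm$ and $r=\max(p',q)$. Let $s\in(1,\infty)$ and a measure $m'\ge m$ satisfy
\begin{equation}\label{eq:comp}
|\rmD\phi|_{r,m}\le|\rmD\phi|_{s,m'}\quad m\text{-a.e., for all }\phi\in\VV_\Q;
\end{equation}
for instance, $(s,m')=(r,m)$. Then $H^{1,q}(\prob_p(X),\mm)$ is
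\begin{enumerate}[\rm(1)]
\item a Hilbert space, if $p=q=s=2$ and $H^{1,2}(X,m')$ is a Hilbert space;
\item uniformly convex, if $H^{1,s}(X,m')$ is uniformly convex;
\item reflexive, if $L^s(T^*X,m')$ is reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the field \eqref{eq:field} for $(s,m')$. By Lemmas \ref{lem:zig}(1) and \ref{lem:james}, after setting it to zero on a Borel $m'$-null set, all the $E_x$ are Hilbert spaces, have a common modulus of convexity, or are reflexive, according to the case. Define a second field, over $\prob_p(X)$, by
\[
|\phi|_\mu:=\Big(\int_X|\phi|_x^{p'}\dd\mu(x)\Big)^{1/p'},\qquad\phi\in\VV .
\]
Its fibre at $\mu$ is a closed subspace of $L^{p'}(\mu;E)$. Let $\mathbb Y$ be its $L^q(\mm)$-direct integral. By Lemma \ref{lem:james} and \eqref{eq:U}, the space $L^q(\mm)\oplus_q\mathbb Y$ has the required property. For $F\in\Cyl(\VV)$, the map $F':\mu\mapsto F'[\mu]$ is an element of $\mathbb Y$. We claim that
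\begin{equation}\label{eq:sandwich}
|\rmD F|(\mu)\le|F'[\mu]|_\mu\le\sfg F(\mu)\qquad\text{for $\mm$-a.e.\ }\mu .
\end{equation}
The second inequality follows from \eqref{eq:field}. For $\phi\in\VV_\Q$, \eqref{eq:comp} and Lemma \ref{lem:lift}, applied with $\EE=\Lip_b(X)$, give $|\rmD\sfL_\phi|(\mu)\le|\phi|_\mu$ a.e. Therefore
\[
|\rmD F|(\mu)\le|\phi|_\mu+\sfg(F-\sfL_\phi)(\mu)\le|F'[\mu]|_\mu+2\Lip(F'[\mu]-\phi)\qquad\text{a.e.}
\]
Taking the infimum over the countable set $\VV_\Q$ proves \eqref{eq:sandwich}.

We conclude by a quotient argument, as in \cite[Theorem 5.2]{Sod}. Let $\Gamma$ be the closure of $\{(F,F'):F\in\Cyl(\VV)\}$ in $L^q(\mm)\oplus_q\mathbb Y$. By the first inequality in \eqref{eq:sandwich}, the first projection is a contraction from $\Gamma$ to $H^{1,q}(\prob_p(X),\mm)$. Let $F$ belong to the latter space. Theorem \ref{thm:dens} and Proposition \ref{prop:bc} give $F_n\in\Cyl(\VV)$ with $F_n\to F$ in $L^q(\mm)$ and $\limsup_n\|\sfg F_n\|_{L^q}\le\||\rmD F|\|_{L^q}$. By the second inequality in \eqref{eq:sandwich} and reflexivity, $(F_n,F_n')$ has a weak limit point $(F,\Omega)\in\Gamma$ of norm at most $\|F\|$. Thus the Sobolev space is isometric to a quotient of $\Gamma$. All three properties pass to closed subspaces and to quotients.
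\end{proof}

\section{Necessity of the conditions and an example}\label{sec:nec}

In (1) and (2) of Theorem \ref{thm:B}, necessity follows from the Dirac embedding. Theorem \ref{thm:C} shows that this cannot suffice for (3) with a fixed $m$, so a different construction is needed.

\subsection{Non-reflexive cotangent modules}

\begin{theorem}\label{thm:nec}
If $L^q(T^*X,m)$ is not reflexive, then $H^{1,q}(\prob_p(X),\mm)$ is not reflexive for some measure $\mm$. If $q\le p'$, one can arrange that $\overline\mm\le Cm$.
\end{theorem}

The measure $\mm$ will be concentrated on measures $\frac12\delta_x+\frac12\nu_\vartheta$. The second half stores approximate values $\vartheta_l$ of countably many functions $u_l(x)$. Since $u_l(x)-\vartheta_l$ is very small, the function $a_l(x)(u_l(x)-\vartheta_l)$ behaves like a primitive of the form $a_l\,\dd u_l$, which need not be exact on $X$.

\begin{proof}
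If $H^{1,q}(X,m)$ is not reflexive, take $\mm=\mathsf D_\sharp m$. Otherwise $\Lip_b(X)$ is dense in it by Mazur's lemma, so $M=M_0$. Reflexivity is determined by separable subspaces. Hence, by Lemma \ref{lem:james}, for some $\VV\subset\Lip_b(X)$ of countable dimension the field \eqref{eq:field} has $m(A)>0$. The set $A$ contains no atom of $m$, because differentials vanish on atoms. So there are two open balls $U_1,U_2$ at positive distance, each meeting $A$ in positive measure.

Let $m_i$ be the normalized restriction of $m$ to $U_i$. For $f\in\Lip_b(X)$ we have $|\rmD f|_{q,m_i}=|\rmD f|_{q,m}$ a.e.\ on $U_i$. One inequality is obvious. For the other, replace approximations $f_n$ for $m_i$ by $\zeta f_n+(1-\zeta)f$, with $\zeta$ a Lipschitz cutoff supported in $U_i$. Thus the field is unchanged on $U_i$. Fix $\eta\in\Lip_b(X)$ with $0\le\eta\le1$, $\eta=1$ on $U_1$ and $\eta=0$ on $U_2$.

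For $i=1,2$ let $\mathcal D_i$ be the space of those $b$ in the dual of $L^q(T^*X,m_i)$ for which there is $h\in L^{q'}(m_i)$ with
\begin{equation}\label{eq:ibp}
\int b(\dd g)\,\dd m_i=\int gh\,\dd m_i\qquad\text{for all }g\in\Lip_b(X).
\end{equation}
By the Leibniz rule, $\mathcal D_i$ is stable under multiplication by $\Lip_b(X)$. The seminorm $f\mapsto\||\rmD f|\|_{L^q(m_i)}$, extended by $+\infty$ where there is no relaxed gradient, is lower semicontinuous on $L^1(m_i)$ \cite[Remark 2.6]{Sod}. So it is the supremum of the functionals $h\in L^\infty(m_i)$ lying below it. By Hahn--Banach, each of them satisfies \eqref{eq:ibp} for some $b$ with $\|b\|\le1$. Hence, for $f\in\Lip_b(X)$,
\begin{equation}\label{eq:dual}
\|\dd f\|=\sup\Big\{\int b(\dd f)\,\dd m_i:\ b\in\mathcal D_i,\ \|b\|\le1,\ h\in L^\infty(m_i)\Big\}.
\end{equation}

\claim{1} There are $h_l\in L^\infty(m_2)$, functions $\chi_l\in\Lip_b(X)$ vanishing on $U_1$, constants $C_l\ge1$, and a probability measure $\nu\ge c\,m_2$ on $U_2$ with $c>0$, such that $\Lip\chi_l\le2^{-l}$, $\int\chi_kh_l\,\dd m_2=\delta_{kl}$ and
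\begin{equation}\label{eq:tag}
\Big|\int\phi h_l\,\dd m_2\Big|\le C_l\|\lip\phi\|_{L^{p'}(\nu)}\qquad\text{for all }\phi\in\Lip_b(X).
\end{equation}
If $q\le p'$, then $\nu=m_2$.
\pclaim{1} Since $m_2(A)>0$, the differentials of Lipschitz functions form an infinite-dimensional space for $m_2$. By \eqref{eq:dual}, so do the bounded functions $h$ appearing in \eqref{eq:ibp}. Inductively choose such an $h_l\ne0$ annihilating $\chi_1,\dots,\chi_{l-1}$, and then $\chi_l$ annihilating $h_1,\dots,h_{l-1}$ but not $h_l$. Multiply $\chi_l$ by $1-\eta$ and rescale $\chi_l$ and $h_l$. If $\beta_l\in\mathcal D_2$ corresponds to $h_l$, then $|\int\phi h_l\,\dd m_2|\le\int|\beta_l|\lip\phi\,\dd m_2$. For $q\le p'$, \eqref{eq:tag} follows from H\"older's inequality. Otherwise let $\nu$ be the normalization of $(1+\sum_l2^{-l}|\beta_l|/\|\beta_l\|)\,m_2$.

\smallskip
By \eqref{eq:tag}, $\int h_l\,\dd m_2=0$. Choose $R_l\in(0,2^{-l})$ with $\sum_lR_l\|h_l\|_\infty\le c/2$. For $|\vartheta_l|\le R_l$, the measure
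\[
\nu_\vartheta:=\nu+\sum_l\vartheta_lh_l\,m_2
\]
is a probability with $\frac12\nu\le\nu_\vartheta\le\frac32\nu$, and it depends continuously on $\vartheta$. From now on differentials refer to $m_1$.

\claim{2} There are a sequence $(\omega_k)$ in $M_0$ satisfying \eqref{eq:james}, a countable subset $\mathcal B$ of the unit ball of $\mathcal D_1$ which is norming for the span of $(\omega_k)$, and $u_l,a_l\in\Lip_b(X)$ vanishing on $U_2$, with $|u_l|\le R_l/2$ and $|a_l|\le1$, such that
\begin{gather}
\sum_lC_l\|b(\dd u_l)\|_{L^{q'}(m_1)}<\infty\qquad\text{for all }b\in\mathcal B,\label{eq:sum}\\
\tilde\omega_k-\omega_k\ \text{ converges in }M_0,\qquad\text{where }\tilde\omega_k:=\sum_{l\le k}a_l\,\dd u_l.\label{eq:conv}
\end{gather}
\pclaim{2} Lemma \ref{lem:james} provides $(\omega_k)$. Let $\omega$ be in its span. By Lemma \ref{lem:zig}(2), $\omega$ is close to some $\sigma\,\dd u$. If $b$ almost attains \eqref{eq:dual} for $u$, then $\sigma b$ almost norms $\omega$. So does $ab\in\mathcal D_1$, for a Lipschitz $a$ with $|a|\le1$ close to $\sigma$ in measure. By separability we obtain $\mathcal B=\{b_j\}_j$.

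We have $|b_j(\omega_k)|\le|b_j|\in L^{q'}(m_1)$. Apply Mazur's lemma to the bounded sequence $k\mapsto(2^{-j}b_j(\omega_k))_j$ in $\ell^2(L^{q'}(m_1))$. After passing to successive convex block combinations, which preserves \eqref{eq:james}, each $b_j(\omega_k)$ converges in $L^{q'}(m_1)$. Passing to a subsequence, we get
\[
\|b_j(\omega_l-\omega_{l-1})\|_{L^{q'}}\le2^{-l}/C_l\qquad\text{for }l>j .
\]
Put $\omega_0=0$. Use Lemma \ref{lem:zig}(2) with $t=\max(q,q')$ and $\lambda=(1+\sum_{j\le l}|b_j|^{q'})m_1$. It gives $u_l$ with $|u_l|\le R_l/2$ and a sign $\sigma_l$ such that $e_l=|\sigma_l\,\dd u_l-(\omega_l-\omega_{l-1})|$ satisfies
\[
\|e_l\|_{L^q}\le2^{-l},\qquad\|e_l|b_j|\|_{L^{q'}}\le2^{-l}/C_l\quad(j\le l).
\]
This proves \eqref{eq:sum}. Choose a Lipschitz $a_l$ with $|a_l|\le1$ and $\|(a_l-\sigma_l)\dd u_l\|\le2^{-l}$; then \eqref{eq:conv} holds. Finally multiply $u_l$ and $a_l$ by $\eta$.

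\smallskip
Choose $0<\eps_l\le R_l/2$ with $\eps_l\Lip a_l\le2^{-l}$. Let $\kappa$ be the probability density on $(-1,1)$ proportional to $e^{-1/(1-t^2)}$. It is even, and $\kappa'/\kappa$ has moments of all orders with respect to $\kappa\,\dd t$. On $U_1\times(-1,1)^\N$ consider $\mathbb P=m_1\otimes(\kappa\,\dd t)^{\otimes\N}$, and define
\[
\Xi(x,\tau):=\tfrac12\delta_x+\tfrac12\nu_\vartheta,\qquad\vartheta_l=u_l(x)+\eps_l\tau_l,\qquad\mm:=\Xi_\sharp\mathbb P .
\]
Then $\overline\mm\le\frac12m_1+\frac34\nu$, which is at most $Cm$ if $q\le p'$. Consider the cylinder functions
\[
F_k:=\sum_{l\le k}2\sfL_{a_l}\Big(2\sfL_{u_l-\chi_l}+\int\chi_l\,\dd\nu\Big).
\]
At $\mu=\Xi(x,\tau)$ the two factors equal $a_l(x)$ and $u_l(x)-\vartheta_l=-\eps_l\tau_l$. Therefore
\begin{equation}\label{eq:Fk}
|F_k(\mu)|\le1,\qquad F_k'[\mu]=2\sum_{l\le k}\big(a_l(x)(u_l-\chi_l)-\eps_l\tau_l\,a_l\big).
\end{equation}

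\claim{3} The sequence $(F_k)$ is bounded in $H^{1,q}(\prob_p(X),\mm)$.
\pclaim{3} Let $\phi\in\Lip_b(X)$ vanish on $U_2$. Take Lipschitz $\phi_n$ with $\phi_n\to\phi$ and $\lip\phi_n\to|\dd\phi|$ in $L^q(m_1)$. At $\mu=\Xi(x,\tau)$ we have $\sfL_{\eta\phi_n}(\mu)=\phi_n(x)/2$ and $\sfg\sfL_{\eta\phi_n}(\mu)\le\lip\phi_n(x)$. Hence $|\rmD\sfL_\phi|(\mu)\le|\dd\phi|(x)$ a.e. Apply this to $\phi=2\sum_{l\le k}\alpha_lu_l$ with $\alpha\in\Q^k$. By \eqref{eq:Fk},
\[
|\rmD F_k|(\mu)\le|\dd\phi|(x)+\Lip(F_k'[\mu]-\phi)\le2|\tilde\omega_k|(x)+4\sum_{l\le k}|a_l(x)-\alpha_l|\Lip u_l+4 .
\]
The infimum over $\alpha$ gives $|\rmD F_k|(\mu)\le2|\tilde\omega_k|(x)+4$ a.e. The sequence $(\tilde\omega_k)$ is bounded by \eqref{eq:conv}.

\claim{4} For every $b\in\mathcal B$ and every finite linear combination $F=\sum_kc_kF_k$,
\[
\int b\Big(\sum_kc_k\tilde\omega_k\Big)\dd m_1\le\|F\|_{H^{1,q}(\prob_p(X),\mm)} .
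\]
\pclaim{4} Let $h$ be as in \eqref{eq:ibp}, and let $K$ exceed all the indices occurring in $F$. We differentiate by moving $x$ along $b$, while keeping $\vartheta_l$ fixed for $l\le K$ and $\tau_l$ fixed for $l>K$. Precisely, for $G\in\Cyl(\Lip_b(X))$ and $\mu=\Xi(x,\tau)$, set
\[
\mathbf BG(x,\tau):=\frac12\,b(\dd G'[\mu])(x)+\frac12\sum_{l>K}b(\dd u_l)(x)\int G'[\mu]\,h_l\,\dd m_2 .
\]
Here $b(\dd G'[\mu])$ means $\sum_i\partial_i\psi\,b(\dd\phi_i)$, in the notation of \eqref{eq:cyl}. Using rational coefficients first, we see that its modulus is a.e.\ at most $|b|(x)\lip G'[\mu](x)$. Since $\mu\ge\frac12\delta_x+\frac14\nu$, \eqref{eq:tag} yields
\begin{equation}\label{eq:Bbound}
|\mathbf BG|\le(|b|+r_K)\,\sfg G\circ\Xi,\qquad r_K:=2\sum_{l>K}C_l|b(\dd u_l)| .
\end{equation}
By \eqref{eq:sum}, $\|r_K\|_{L^{q'}}\to0$ as $K\to\infty$. Next we show that
\begin{equation}\label{eq:Bibp}
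\int\mathbf BG\,\dd\mathbb P=\int(G\circ\Xi)\,H\,\dd\mathbb P,\qquad
H:=h(x)+\sum_{l\le K}\frac{b(\dd u_l)(x)}{\eps_l}\,\frac{\kappa'(\tau_l)}{\kappa(\tau_l)}\in L^{q'}(\mathbb P).
\end{equation}
For $N>K$ define $\Xi_N$ as $\Xi$, but with $\vartheta_l=0$ for $l>N$. The function $g_N=G\circ\Xi_N$ is Lipschitz in $x$ and $C^1$ in $\tau$. By the chain rule,
\[
b(\dd_xg_N)-\sum_{l\le K}\frac{b(\dd u_l)}{\eps_l}\,\partial_{\tau_l}g_N
\]
is the expression defining $\mathbf BG$, with $\mu=\Xi_N(x,\tau)$ and the sum restricted to $K<l\le N$. Its integral equals $\int g_NH\,\dd\mathbb P$, by \eqref{eq:ibp} and integration by parts in $\tau_l$. Letting $N\to\infty$ proves \eqref{eq:Bibp}; dominated convergence applies by \eqref{eq:tag} and \eqref{eq:sum}.

By Theorem \ref{thm:dens} there are cylinder functions $G_n\to F$ in $L^q(\mm)$ with $\limsup_n\|\sfg G_n\|_{L^q}\le\|F\|_{H^{1,q}}$. Then \eqref{eq:Bibp} and \eqref{eq:Bbound} give
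\[
\int\mathbf BF\,\dd\mathbb P=\lim_n\int\mathbf BG_n\,\dd\mathbb P\le(1+\|r_K\|_{L^{q'}})\|F\|_{H^{1,q}} .
\]
For $k\le K<l$ we have $\int F_k'[\mu]h_l\,\dd m_2=0$, by \eqref{eq:Fk} and claim 1. Also $\dd\chi_l=0$ on $U_1$. Hence $\mathbf BF_k=b(\tilde\omega_k)-\sum_{l\le k}\eps_l\tau_l\,b(\dd a_l)$, whose integral is $\int b(\tilde\omega_k)\,\dd m_1$. Letting $K\to\infty$ proves the claim.

\smallskip
Since $\mathcal B$ is norming, claim 4, \eqref{eq:james} and \eqref{eq:conv} show that, for $n$ large and every $k\ge n$,
\[
\dist\big(\co\{F_n,\dots,F_k\},\co\{F_{k+1},F_{k+2},\dots\}\big)\ge\theta/2 .
\]
By Mazur's lemma, the bounded sequence $(F_k)$ has no weakly convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For sufficiency, apply Theorem \ref{thm:suff} with $m=\overline\mm$, $s=q$ and $m'=wm$, where $w$ is given by Lemma \ref{lem:weight}. Necessity follows from \eqref{eq:dirac} in cases (1) and (2), and from Theorem \ref{thm:nec} in case (3). If $q=p'$ and $m$ is fixed, then $r=q$ and we can take $m'=m$. The measures used for necessity then satisfy $\overline\mm\le Cm$.
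\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The three classes of spaces are universally infinitesimally Hilbertian by \cite{NPS,DGPS}. If $X$ has finite Hausdorff dimension, its cotangent modules are locally finitely generated \cite{EBS}, hence reflexive. Apply Theorem \ref{thm:B}.
\end{proof}

\begin{remark}\label{rem:cube}
Let $Z$ be a separable Banach space, and let $z_n\in Z$ have dense span, with $\sum_n\|z_n\|<\infty$. Endow $Q=\{\sum_nt_nz_n:t\in[0,1]^\N\}$ with the image of the product Lebesgue measure, and embed it isometrically in a metric space $Y$. Then $|\rmD\ell|=\|\ell\|$ a.e.\ for every $\ell\in Z^*$. The upper bound follows by Lipschitz extension, and the lower bound by integration by parts along finitely supported directions $t$. So $Z^*$ embeds isomorphically in the Sobolev space of $Y$.

Take $Y=\prob_p(\mathbb B)$ and $Z=\mathbb B$, embedded by $\mathsf D$. Together with Lemma \ref{lem:zig}(1), this shows that both hypotheses on $\mathbb B$ in \cite[Theorem 1.2]{Sod} are necessary. Next, the measures $\sum_{n\ge1}2^{-n}\delta_{x_n}$ with $x_n\in[4^{-n},2\cdot4^{-n}]$ form such a cube, with $Z=\ell^1$ for $W_1$ and $Z=c_0$ for $W_\infty$. Thus $\prob_1([0,1])$ and $\prob_\infty([0,1])$ carry non-reflexive Sobolev spaces.
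\end{remark}

\subsection{A reflexive Sobolev space with non-reflexive cotangent module}
Let $J$ be the James space of null sequences $a$ for which
\[
\|a\|_J:=\sup_{n_1<\dots<n_k}\Big(\sum_i|a_{n_{i+1}}-a_{n_i}|^2\Big)^{1/2}<\infty .
\]
We use the following facts \cite[Section 3.4]{AK}. The unit vectors $e_n$ form a basis of $J$, and the coordinate functionals $e_n^*$ span a dense subspace of $J^*$. Through these functionals, $J^{**}$ is identified with $J\oplus\R(1,1,\dots)$. In particular $J$ is not reflexive. Note that $\|e_n^*\|\le1$ and $\|e_n\|\le\sqrt2$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X=\prod_{n\ge1}\R/2^{-n}\mathbb Z$, with Haar measure $m$ and distance
\[
\sfd(x,y):=\inf\big\{\|t\|_*:\ t\in\ell^1,\ t_n\equiv x_n-y_n\ \text{for all }n\big\},\qquad\|t\|_*:=\Big\|\sum_nt_ne_n^*\Big\|_{J^*}.
\]
If $\sfd_n$ is the distance on the $n$-th circle, then $2^{-1/2}\max_n\sfd_n\le\sfd\le\sum_n\sfd_n$. So $\sfd$ is an invariant distance inducing the compact product topology. Let $\EE$ be the algebra of smooth functions of finitely many coordinates, and write $\nabla\phi=(\partial_n\phi)_n$. Integrating along the paths $\lambda\mapsto y+\lambda t$ shows that $\lip\phi\le\|\nabla\phi\|_J$ for $\phi\in\EE$.

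\claim{1} Every $f\in H^{1,q}(X,m)$ has weak derivatives $\partial_nf$, with $\nabla f\in L^q(m;J)$ and $|\rmD f|=\|\nabla f\|_J$.
\pclaim{1} Let $t$ be finitely supported and $\phi\in\EE$. For Lipschitz $f$, invariance of $m$ gives
\[
\Big|\int f\sum_nt_n\partial_n\phi\,\dd m\Big|\le\|t\|_*\int|\phi|\lip f\,\dd m .
\]
By approximation this holds for $f\in H^{1,q}(X,m)$, with $|\rmD f|$ in place of $\lip f$. Hence the weak derivatives exist and $|\sum_nt_n\partial_nf|\le\|t\|_*|\rmD f|$ a.e. Using rational $t$, we find that $\nabla f(x)\in J^{**}$ and $\|\nabla f(x)\|_{J^{**}}\le|\rmD f|(x)$ for a.e.\ $x$.

In particular $c=\lim_n\partial_nf$ exists a.e., with $|\partial_nf|\le|\rmD f|$. For $\phi\in\EE$ and large $n$ we have $\int\phi\,\partial_nf\,\dd m=-\int f\,\partial_n\phi\,\dd m=0$. So $c=0$, and $\nabla f\in L^q(m;J)$.

For the opposite inequality, take probability densities $k_j\in\EE$ with $k_jm\to\delta_0$ narrowly. Then $f*k_j\in\EE$ converges to $f$ in $L^q(m)$, and $\nabla(f*k_j)=(\nabla f)*k_j$ converges to $\nabla f$ in $L^q(m;J)$. Thus $|\rmD f|\le\|\nabla f\|_J$.

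\smallskip
By claim 1, the cotangent module is the closed submodule of $L^q(m;J)$ generated by the gradients. The gradient of $\sin(2^{n+1}\pi x_n)$ is an a.e.\ nonzero multiple of $e_n$. So the module contains all constant $J$-valued maps, and it is not reflexive.

\claim{2} $H^{1,q}(X,m)$ is reflexive.
\pclaim{2} By claim 1, $f\mapsto(f,\nabla f)$ embeds it isometrically in $L^q(m)\oplus_qL^q(m;J)$. Let $(f_k)$ be bounded. A subsequence converges weakly in $L^q(m)$ to some $f$, and $f\in H^{1,q}(X,m)$ by lower semicontinuity. Since $J^*$ is separable, the dual of $L^q(m;J)$ is $L^{q'}(m;J^*)$ \cite[Chapter IV]{DU}. The maps $\phi\,e_n^*$ with $\phi\in\EE$ span a dense subspace of this dual, and
\[
\int\phi\,\partial_nf_k\,\dd m=-\int f_k\,\partial_n\phi\,\dd m\longrightarrow\int\phi\,\partial_nf\,\dd m .
\]
Hence $\nabla f_k\rightharpoonup\nabla f$, and the subsequence converges weakly in $H^{1,q}(X,m)$.

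\smallskip
The last assertion of the theorem follows from Theorem \ref{thm:nec} with $p=q'$.
\end{proof}

\end{document}
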